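\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\of}{\mathcal{O}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\W}{{\textstyle\bigwedge}}
\newcommand{\contr}{\mathbin{\lrcorner}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
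\newtheorem{rmk}[thm]{Remark}

\title[Surfaces with $p_g=0$, $K^2=3$ and torsion of order $14$]{Classification of surfaces of general type with $p_g=0$, $K^2=3$ and torsion of order fourteen}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every minimal complex surface of general type with $p_g=0$ and $K^2=3$ whose first homology group has order divisible by $14$ belongs to the family of Borisov and Fatighenti: its canonical model is a free $C_{14}$ quotient of a linear section of $\Gr(3,6)$. We show that the moduli space of these surfaces is irreducible and rational of dimension four. No computer calculations are used, not even for the existence of the family.
\end{abstract}
\maketitle

\section{Introduction}

A minimal complex surface of general type with $p_g=0$ has $q=0$ and $1\le K^2\le 9$. There are examples for each value of $K^2$, see \cite{BCP}. However, it is seldom known whether a given construction produces all surfaces with given $K^2$ and fundamental group.

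\medskip
For small $K^2$, the known answers rely on the presence of torsion. Surfaces with $K^2=1$ and torsion of order at least three were classified by Miyaoka and Reid \cite{Mi,Re}, and order two is treated in \cite{DR}. For $K^2=2$, the surfaces with algebraic fundamental group of order $9$ or $8$ were classified in \cite{MP9,MPR}. For $K^2=3$, the quotients of the fake projective planes of \cite{CS} lead to several fundamental groups, among them the cyclic groups $C_{13}$ and $C_{14}$.

\medskip
Borisov and Fatighenti \cite[Theorem 2.2]{BF} realized the group $C_{14}$ explicitly. They wrote down linear sections $W_p$ of $\Gr(3,6)$, depending on $p\in(\C^*)^7$ and invariant under $C_{14}$, and checked by computer that the general one is smooth and that the action on it is free. They also showed that the quotients have unobstructed deformations and four moduli. This leaves open whether all limits of these surfaces in the moduli space have the same form, and whether there are other families with this fundamental group. We settle both questions. The definition of $W_p$ is recalled in Section \ref{sec.2}.

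\begin{thm}\label{main}
Let $S$ be a minimal complex surface of general type with $p_g=0$ and $K_S^2=3$. The following are equivalent.
\begin{enumerate}
\item The order of $H_1(S,\Z)$ is divisible by $14$.
\item $\pi_1(S)\cong C_{14}$.
\item The canonical model of $S$ is $W_p/C_{14}$ for some $p\in(\C^*)^7$ such that $W_p$ has at worst rational double points and $C_{14}$ acts freely on it.
\end{enumerate}
\end{thm}

\begin{thm}\label{moduli}
These surfaces form a single connected component $\mM$ of the moduli space of canonical models of surfaces of general type. It is the quotient of a nonempty open subset of $(\C^*)^4$ by the group $C_6$ generated by
$$
(r_1,r_2,r_4,s)\mapsto(r_2,r_4,r_1,s),\qquad (r_1,r_2,r_4,s)\mapsto(r_1,r_2,r_4,r_1r_2r_4/s).
$$
In particular $\mM$ is irreducible, normal and rational of dimension four. The automorphism group of a surface in $\mM$ is the stabilizer in $C_6$ of a corresponding point.
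\end{thm}

Along the way we prove the theorem of \cite{BF} without a computer, as was asked for there. We also show that the smooth linear sections of $\Gr(2,7)$ with the same invariants as $W_p$, considered in \cite{Fa,BF}, never carry a free action of $C_{14}$.

\medskip
{\bf Recovering the Grassmannian from the torsion.}
As in \cite{Mi,Re}, we study relations among eigenvectors in the canonical ring of the cover of degree $14$. We first show that every quadratic relation has at least four terms. A shorter one would produce a rank two bundle with many sections, which we analyze through its Pl\"ucker relations, in the spirit of Mukai \cite{Mu}. An Euler characteristic then forces certain Koszul cycles to exist, and one of them turns out to be a trivector in six variables. Correcting it to a decomposable trivector gives the map to $\Gr(3,6)$. The general idea that linear syzygies produce maps to homogeneous varieties is well known, see \cite{Gre,vB}.

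\medskip
Section \ref{sec.2} contains the construction and the proof of existence. In Section \ref{sec.3} we begin the study of an arbitrary surface with torsion of order $14$, and in Section \ref{sec.4} we exclude relations with three terms. Theorem \ref{main} is proved in Section \ref{sec.5} and Theorem \ref{moduli} in Section \ref{sec.6}. Some open problems are collected in Section \ref{sec.7}.

\section{The family of surfaces, without a computer}\label{sec.2}

Let $V$ have basis $e_i$, $i\in\F_7^*$. We give $e_i$ weight $i$, which defines an action of $C_7$. We write $e_{ij}=e_i\wedge e_j$ and $e_{ijk}=e_i\wedge e_j\wedge e_k$, denote the coordinates on $\W^3V$ by $x_{ijk}$, and denote contraction by $\contr$. Put
$$
\omega=e_{16}+e_{25}+e_{43},\qquad U=\{\Theta\in\W^3V:\ \Theta\wedge\omega=0\}.
$$
Every trivector is uniquely of the form $\Theta+v\wedge\omega$ with $\Theta\in U$ and $v\in V$, and $v=y\contr\omega$ for a unique $y\in V^\vee$. The involution $\iota:\Theta+v\wedge\omega\mapsto\Theta-v\wedge\omega$ and the group $C_7$ generate $C_{14}$.

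\medskip
The symplectic group of $\omega$ has two orbits on $\Gr=\Gr(3,V)$. One is the Lagrangian Grassmannian $\LG=\Gr\cap\PP(U)$, which has dimension six and spans $\PP(U)$. The other is the orbit of
\begin{equation}\label{model}
2e_{125}=(e_{125}-e_{143})+e_1\wedge\omega,
\end{equation}
which $\iota$ sends to $-2e_{143}$. Hence $\iota$ preserves $\Gr$ and has fixed locus $\LG$. We also read off from \eqref{model} that every $x\in\Gr\setminus\LG$ satisfies
\begin{equation}\label{orbit}
y\ne0,\qquad y\contr\Theta=0,\qquad x\cap\iota x=\C v=\{u\in V:\ u\wedge\Theta=0\}.
\end{equation}

The weight $j$ part of $U$ has basis $a_j,b_j$, where
$$
a_0=e_{124},\quad b_0=e_{653},\qquad a_j=e_{4j,5j,6j},\quad b_j=e_{j,2j,5j}-e_{j,4j,3j}\quad(j\neq0).
$$

\begin{definition}[\cite{BF}]
For $p\in(\C^*)^7$ let $\theta_j=a_j+p_jb_j$, let $\Lambda_p=\langle\theta_0,\dots,\theta_6\rangle\oplus(V\wedge\omega)$, and let $W_p=\Gr\cap\PP(\Lambda_p)$.
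\end{definition}

The equations of $\Lambda_p$ are the $\iota$-invariant forms
$$
H_0=x_{653}-p_0x_{124},\qquad H_j=\tfrac12(x_{j,2j,5j}-x_{j,4j,3j})-p_jx_{4j,5j,6j}\quad(j\ne0).
$$
Each triple of weight $j$ occurs with nonzero coefficient in both $\theta_j$ and $H_j$.

\begin{lemma}\label{dim}
For every $p\in(\C^*)^7$ the scheme $W_p$ has dimension two, and $C_7$ acts freely on it.
\end{lemma}

\begin{proof}
The fixed points of $C_7$ on $\Gr$ are the $e_{ijk}$, and none lies on $W_p$. Now regard the indices as the integers $1,\dots,6$. After setting $x_{123}=x_{124}=x_{456}=0$, each of the seven equations involves only one value of the integer $i+j+k$. By the echelon form, a point of $\Gr$ has exactly one nonzero coordinate $x_{ijk}$ with $i+j+k$ minimal, so it violates one of these equations. Thus $W_p$ misses a linear space of codimension three.
\end{proof}

By adjunction and the Koszul complex, $W_p\subset\PP^{12}$ is a connected, linearly normal Gorenstein surface with dualizing sheaf $\of(1)$, $h^1(\of)=0$ and Hilbert polynomial $21n^2-21n+14$.

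\begin{lemma}\label{support}
Let $B\subset\F_7$ be nonempty, and let $\Theta$ be a trivector whose coordinate $\Theta_{ijk}$ is nonzero exactly when $i+j+k\in B$. If $y\contr\Theta=0$ for a nonzero covector $y$, then $|B|\ge4$.
\end{lemma}

\begin{proof}
Let $A\subset\F_7^*$ be the support of $y$ and let $A_s=A\cap(B-s)$. For distinct $i,j\in\F_7^*$ with $i+j=s$, the equation $\sum_k\Theta_{ijk}y_k=0$ shows that $|A_s\setminus\{i,j\}|\neq1$. These pairs $\{i,j\}$ partition $\F_7^*\setminus\{s,4s\}$, and there are at least two of them. Therefore
\begin{equation}\label{rule}
|A_s|\ne1,\quad\text{and if }A_s=\{k,l\}\text{ then }k+l=s\text{ or }\{k,l\}=\{s,4s\}.
\end{equation}
A proper nonempty subset of $\F_7$ meets some translate of any set of size one or two in exactly one point, so $|B|\geq3$. If $|B|=3$, then after multiplying all indices by an element of $\F_7^*$ we have $B=\beta+\{-1,0,1\}$ or $B=\beta+\{0,1,3\}$.

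In the first case, if two consecutive residues were outside $A$, then all would be. Since $0\notin A$ we get $\pm1\in A$, and then $2\in A$. Now $A_\beta=\{-1,1\}$ forces $\beta=0$, and $A_{-1}=\{1,2\}$ violates \eqref{rule}.

In the second case the translates of $B$ are the lines of a Fano plane. Each of the three lines through a point of $A$ contains another one, so $|A|\ge4$. The lines through $0$ then show that $A$ contains at least two of the pairs $\{1,3\}$, $\{6,2\}$, $\{4,5\}$. By \eqref{rule} for $s=\beta,\beta+1,\beta+3$, these pairs force $\beta=4,0,6$ respectively, a contradiction.
\end{proof}

\begin{proposition}\label{exist}
For general $p$ the surface $W_p$ is smooth and $C_{14}$ acts freely on it.
\end{proposition}

\begin{proof}
For $x\in W_p$ write $\Theta=\sum c_j\theta_j$. Then $c_j$ is the Pl\"ucker coordinate of $x$ corresponding to $a_j$, and $\partial H_j/\partial p_j=-c_j$. The trivector $\Theta$ is nonzero and is killed by a nonzero covector, either by \eqref{orbit} or because it is decomposable. So at least four $c_j$ are nonzero by Lemma \ref{support}.

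Suppose $x\in\LG$, so that $x=\Theta$. Consider the three Pl\"ucker relations whose terms are
\begin{gather*}
x_{123}x_{145},\ x_{124}x_{135},\ x_{125}x_{134};\qquad x_{234}x_{356},\ x_{235}x_{346},\ x_{236}x_{345};\\
x_{134}x_{456},\ x_{145}x_{346},\ x_{146}x_{345}.
\end{gather*}
They are linear relations, with nonzero coefficients, between $c_3c_6$ and each two of $c_0c_2$, $c_1^2$, $c_4c_5$. So if two of these four monomials of weight $2$ vanish, then all do. Multiplying the indices by $i\ne0$ gives the same in weight $2i$. If $c_a=c_b=0$ with $a\ne b$, it follows that $c_i=0$ unless $2i\in\{0,a+b\}$, which is impossible. Hence at most one $c_j$ vanishes. Now $x$ determines $p_j$ when $c_j\ne0$, and $c_j=0$ is a divisor in $\LG$. The pairs $(x,p)$ with $x\in W_p\cap\LG$ therefore form a set of dimension at most six, and the action is free for general $p$.

By generic smoothness it remains to show that the total space of the family, in $\Gr\times(\C^*)^7$, is smooth at each $(x,p)$ with $x\notin\LG$. If not, there is a nonzero form $H=\sum h_jH_j$, with $h_jc_j=0$ for all $j$, which vanishes on the tangent space $\W^2x\wedge V$. Being $\iota$-invariant, it also vanishes on $\W^2(\iota x)\wedge V$. Let $v$ span $x\cap\iota x$. The kernel of the skew form $v\contr H$ contains the hyperplane $x+\iota x$, so $v\contr H=0$. Lemma \ref{support}, applied to $H\in\W^3V^\vee$, shows that at least four $h_j$ are nonzero. As there are only seven indices, this contradicts $h_jc_j=0$.
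\end{proof}

Let $\mB\subset(\C^*)^7$ be the nonempty open set where $W_p$ has at worst rational double points and the action is free. For $p\in\mB$ the quotient $S_p=W_p/C_{14}$ is a canonical model with $p_g=q=0$ and $K^2=3$. A smooth $W_p$ is simply connected by the Lefschetz theorem. The minimal resolutions of all the $S_p$ are diffeomorphic, by simultaneous resolution and the connectedness of $\mB$. This proves $(3)\Rightarrow(2)$ in Theorem \ref{main}. Since $(2)\Rightarrow(1)$ is clear, it remains to prove $(1)\Rightarrow(3)$.

\section{Canonical forms on the cover of degree fourteen}\label{sec.3}

In Sections \ref{sec.3}--\ref{sec.5}, $S$ is a smooth minimal surface of general type with $p_g=0$ and $K^2=3$, where $K=K_S$, such that $14$ divides $|H_1(S,\Z)|$. Choose $\eta,\epsilon\in\Pic(S)$ of orders $7$ and $2$, and let $T=\langle\eta,\epsilon\rangle$. Let $Y\to S$ and $W\to S$ be the \'etale covers defined by $\langle\eta\rangle$ and $T$, with groups $C_7$ and $C_{14}$. The first argument is of a standard kind, compare \cite{MP3}.

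\begin{lemma}\label{regular}
We have $q(W)=0$. Hence $q(Y)=0$ and $h^0(K+\alpha)=1$ for all $\alpha\in T\setminus\{0\}$.
\end{lemma}

\begin{proof}
Suppose $q(W)>0$. A minimal surface of maximal Albanese dimension has $K^2\ge4\chi$ by \cite{Pa}, while $K_W^2=3\chi(\of_W)$. So the Albanese map is a fibration $W\to B$ over a curve of positive genus, with fibers of genus $g\geq2$. The slope inequality \cite{Xi} gives $K_W^2\ge(4-4/g)\chi(\of_W)$, so $g\le4$. Since $B/C_{14}\cong\PP^1$ has no connected \'etale cover of degree $7$, the group $C_7$ fixes a point of $B/C_2$, and hence a point of $B$. The fiber over it is a pullback from $W/C_7$, so $7$ divides $2g-2$, a contradiction. The last claim follows from Riemann--Roch.
\end{proof}

Let $x_\alpha$ span $H^0(K+\alpha)$ and let $D_\alpha$ be its divisor. The $x_\alpha$ form an eigenbasis of $H^0(K_W)$. We put
$$
y_i=x_{i\eta}\ \ (i\in\F_7^*),\qquad y_0=0,\qquad z_i=x_{i\eta+\epsilon}\ \ (i\in\F_7).
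$$
A \emph{relation} will mean a linear dependence on $W$ among distinct monomials $x_\alpha x_\beta$ of the same weight $\alpha+\beta$. We write $f\sim g$ if $f$ and $g$ agree up to a nonzero constant.

\begin{lemma}\label{two}
\begin{enumerate}
\item There is no relation with two terms.
\item Any three of the $x_\alpha$ define a dominant rational map $W\dashrightarrow\PP^2$.
\item If $F\ge0$ and $L=K-F$ is nef with $L^2\ge2$, then $F=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $\alpha\ne\beta$, let $N$ be what remains of $D_\alpha$ after removing its common part with $D_\beta$. Since $D_\alpha\equiv D_\beta$, we have $N\ne0$ and $N^2\ge0$. The index theorem and the parity of $N^2+KN$ then give $KN\ge2$. Suppose $x_\alpha x_{\alpha'}\sim x_\beta x_{\beta'}$ with $\alpha\ne\beta,\beta'$. Write $D_\alpha=A+A'$ with $0\le A\le D_\beta$ and $0\le A'\le D_{\beta'}$. By the above $KA'\ge2$ and $KA\ge2$, contradicting $K^2=3$.

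(2) Otherwise the map factors through a pencil, which is $C_{14}$-invariant and, by Lemma \ref{regular}, rational. Let $\Phi_1,\Phi_2$ be two invariant members. There are an invariant divisor $F\ge0$ and an integer $m\ge2$ such that $F+(m-i)\Phi_1+i\Phi_2$ is an invariant canonical divisor for $i=0,1,2$. These give a relation with two terms.

(3) The index theorem gives $KL=3$, so $KF=0$. Then $F^2=L^2-3\geq-1$ is even, so $F^2\geq0$ and $F=0$.
\end{proof}

\begin{proposition}\label{systems}
Let $\Sigma_y\subset\PP^5$ and $\Sigma_z\subset\PP^6$ be the images of $Y$ under the $y_i$ and the $z_i$.
\begin{enumerate}
\item Both maps are birational, and both images have degree $14$ or $21$.
\item $\Sigma_y$ lies on at most two independent quadrics, and $\Sigma_z$ on at most five.
\item The $y_i$ have no common zero.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\phi:Y\dashrightarrow\Sigma\subset\PP^r$ be either map. Blow up $S$ to resolve the base points of the sections in question, and let $M$ be the numerical class of the moving part. Then $1\le M^2\le3$ by Lemma \ref{two}(2), and by the index theorem $M^2=3$ only if the sections have no common zero. Since $\deg\phi\cdot\deg\Sigma=7M^2$ and $\deg\Sigma\ge4$, the degree of $\Sigma$ is $7$, $14$ or $21$. For the results of Castelnuovo used below see \cite[III.2]{ACGH}.

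(1) It suffices to exclude $\deg\Sigma=7$. In that case a general hyperplane section has geometric genus at most $3$. So the canonical class of a resolution of $\Sigma$ has negative degree, and this resolution has $p_g=q=0$ and $\chi=1$. Consequently $C_7$ cannot act freely on a normal projective surface birational to $\Sigma$. We exhibit such a surface for each value of $\deg\phi=M^2$. If $\deg\phi=1$, take $Y$. If $\deg\phi=2$, take the quotient of $Y$ by the covering involution, which is biregular and commutes with $C_7$. If $\deg\phi=3$, then $\phi$ is a finite morphism on the canonical model of $Y$, where $C_7$ acts freely. The fibers over the normalization of $\Sigma$ have at most three points, so $C_7$ acts freely on that normalization.

(2) Suppose that $\Sigma$ lies on $\binom{r-2}2$ independent quadrics. A general $\PP^{r-2}$ meets $\Sigma$ in at least $14\ge2(r-2)+3$ points in general position, which impose at most $2(r-2)+1$ conditions on quadrics. By Castelnuovo's lemma our quadrics cut out a rational normal curve in this $\PP^{r-2}$. Their base locus thus has a unique three-dimensional component $X$. It contains $\Sigma$, is $C_7$-invariant, and has minimal degree $r-2\geq3$. By \cite{EH} it is a rational normal scroll or a cone over the Veronese surface. In either case its class group is free of rank at most two, so $C_7$ acts trivially on it, and the hyperplane class is a sum $A+B$ of two classes that each move in at least a pencil. Choose invariant divisors $A_1\neq A_2$ in $|A|$ and $B_1\neq B_2$ in $|B|$. The divisors $A_i+B_j$ are cut out by invariant hyperplanes, that is, by coordinate hyperplanes. This gives a relation with two terms, contrary to Lemma \ref{two}.

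(3) Otherwise $M^2=2$ by (1). By Lemma \ref{two}(3) there is no fixed part, so there is one simple base point on $S$. We also write $M$ for the moving part of $|K_Y|$ on the blowup of $Y$ at the seven points above it. A general $C\in|M|$ is smooth of genus $22$, and maps birationally to a curve of degree $14$ in $\PP^4$. Castelnuovo's estimate reads $h^0(C,kM)-h^0(C,(k-1)M)\ge\min(14,3k+1)$. As $h^0(C,4M)=35$, we get $h^0(C,2M)\le35-13-10=12$. Hence $h^0(2M)\le 6+12=18$, and $\Sigma_y$ lies on three independent quadrics, contradicting (2).
\end{proof}

\section{Excluding relations with three terms}\label{sec.4}

This section is devoted to the following statement.

\begin{proposition}\label{three}
Every nontrivial relation has at least four terms.
\end{proposition}

By a \emph{section of weight} $\alpha\in T$ of a bundle $E$ on $S$ we mean an element of $H^0(E\otimes\alpha)$.

\begin{lemma}\label{bundle}
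Suppose there is a relation with three terms. Then there is a rank two bundle $E$ on $S$ with $c_2(E)=1$ and $\det E=K+\delta$, $\delta\in\{0,\epsilon\}$, with the following properties.
\begin{enumerate}
\item The set $I$ of weights of nonzero sections of $E$ satisfies $I\cup(\delta-I)=T$.
\item If $s,s'$ are nonzero sections of different weights, then $s\wedge s'\ne0$.
\end{enumerate}
If the relation involves only the $y_i$, then $\delta=0$.
\end{lemma}

\begin{proof}
Let the monomials be $x_\alpha x_{\alpha'}$, $x_\beta x_{\beta'}$, $x_\gamma x_{\gamma'}$. Put $\delta=\beta+\gamma-\alpha'$ and $(\nu_0,\dots,\nu_3)=(0,\alpha-\delta,\beta-\delta,\gamma-\delta)$. The $\nu_k$ are distinct because the monomials are. The relation is the Pfaffian of a skew $4\times4$ matrix whose $(k,l)$ entry, $k\neq l$, is a nonzero multiple of $x_{\delta+\nu_k+\nu_l}$. This matrix is a map $\mA\to\mA^\vee(K+\delta)$ of generic rank two, where $\mA=\bigoplus\of_S(-\nu_k)$. Let $F$ be the greatest common divisor of its entries. Then $L=K-F$ is nef, and it is big by Lemma \ref{two}(2).

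Let $\mN$ be the kernel of the map, and put $E=(\mA/\mN)^{\vee\vee}$ and $E'=\mN^\vee$. Each of these bundles is generated off a finite set by four sections of distinct weights. Their pairwise wedge products are, up to sign, the six entries divided by an equation of $F$. In particular both determinants lie in $L+T$. Comparing Chern characters gives
$$
c_2(E)+c_2(E')=L^2-\operatorname{length}\operatorname{coker}(\mA\to E)\le L^2\le3.
$$
We claim that $c_2(E)\ge1$. A general linear combination of the four sections on $W$ has finitely many zeros. If $c_2(E)\le0$ it has none, and $E_W$ is an extension of $\of_W(L)$ by $\of_W$. This splits, as $H^1(W,-L)=0$ by Ramanujam vanishing. So there is a nonzero map $E_W\to\of_W$ which is an eigenvector of $C_{14}$. For weight reasons it kills at least three of the four sections. This is absurd, as any two of them generate $E_W$ generically. In the same way $c_2(E')\ge1$.

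Hence $L^2\ge2$ and $F=0$ by Lemma \ref{two}(3). After exchanging $E$ and $E'$ if necessary and twisting by a multiple of $\eta$, we have $c_2(E)=1$ and $\det E=K+\delta$ with a new $\delta\in\{0,\epsilon\}$. If only the $y_i$ occur, then all weights above lie in $\langle\eta\rangle$, and $\delta=0$. For each $\nu\in T$ we have $\chi(E\otimes\nu)=1$ and $h^2(E\otimes\nu)=h^0(E\otimes(\delta-\nu))$, which proves (1).

Suppose that $s\wedge s'=0$ in (2). Among the four sections choose two, $u$ and $u'$, that are not generically proportional to $s$. Then $(s\wedge u)(s'\wedge u')=(s\wedge u')(s'\wedge u)$ is a relation with two terms, a contradiction.
\end{proof}

Fix such a bundle. Let $I_0=\{i\in\F_7:i\eta\in I\}$ and $I_1=\{a\in\F_7:a\eta+\epsilon\in I\}$, and choose corresponding nonzero sections $s_i$ and $t_a$. Twisting $E$ by $\epsilon$ exchanges $I_0$ and $I_1$. For $i\ne j$ and $a\ne b$ we have
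\begin{equation}\label{minor}
(s_i\wedge s_j)(t_a\wedge t_b)=(s_i\wedge t_a)(s_j\wedge t_b)-(s_i\wedge t_b)(s_j\wedge t_a).
\end{equation}
We view the right side as a polynomial $\Delta(ij|ab)$, in the $z$'s if $\delta=0$ and in the $y$'s if $\delta=\epsilon$. For $n\in\F_7$ let $|n|\in\{0,1,2,3\}$ represent $\pm n$. A monomial $z_kz_l$ or $y_ky_l$ of given weight is determined by its \emph{width} $|k-l|$. The polynomial $\Delta(ij|ab)$ has exactly two monomials, of widths $|(i-j)\pm(a-b)|$. The set $\{(m+n)^2,(m-n)^2\}$ determines $m^2+n^2$ and $m^2n^2$, and therefore
\begin{equation}\label{widths}
\Delta(ij|ab)\sim\Delta(kl|cd)\text{ as polynomials}\ \Longrightarrow\ \{|i-j|,|a-b|\}=\{|k-l|,|c-d|\}.
\end{equation}

\begin{lemma}\label{even}
The case $\delta=0$ does not occur. In particular, $\Sigma_y$ lies on no quadric.
\end{lemma}

\begin{proof}
The second claim follows from the first, since each weight has only three monomials in the $y_i$. Suppose that $\delta=0$. By Lemma \ref{bundle} and $H^0(K)=0$, each of $I_0$ and $I_1$ consists of $0$ and one element of each pair $\pm i$. So each is a multiple of $\{0,1,2,3\}$ or is $\pm\{0,1,2,4\}$.

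\smallskip
\emph{Step 1: neither set is a multiple of $\{0,1,2,3\}$.} Otherwise, after twisting $E$ and changing $\eta$, we may assume $I_0=\{0,1,2,3\}$. Then $s_0\wedge s_3=\kappa\,s_1\wedge s_2$ with $\kappa\in\C^*$, since both are multiples of $y_3$. By \eqref{minor}, $\Sigma_z$ lies on the six quadrics $\Delta(03|ab)-\kappa\Delta(12|ab)$, $\{a,b\}\subset I_1$. If $|a-b|=1$, such a quadric contains the widths $0,3$ but not $1$. If $|a-b|=2$, it contains $2,3$ but not $0$. If $|a-b|=3$, it contains all four. At most two pairs in $I_1$ have a given sum, and they have different $|a-b|$. So the six quadrics are independent, contrary to Proposition \ref{systems}(2).

\smallskip
\emph{Step 2: $E\cong E\otimes\epsilon$.} We may now assume $I_0=\{0,1,2,4\}$ and $I_1=\pm I_0$. The $s_i\wedge s_j$ are nonzero multiples of the six $y$'s, and so are the $t_a\wedge t_b$. By Proposition \ref{systems}(3) the $s_i$ generate $E_Y$, and the $t_a$ generate $E_Y\otimes\epsilon$. Both Pl\"ucker relations are relations among $y_1y_6,y_2y_5,y_3y_4$, so they define the same smooth quadric $Q\cong\Gr(2,4)$ by Lemma \ref{two}(1). Each of $E_Y$ and $E_Y\otimes\epsilon$ is therefore the pullback of one of the two globally generated universal bundles on $Q$. The second Chern numbers of these two pullbacks add up to $K_Y^2=21$, while $c_2(E_Y)=c_2(E_Y\otimes\epsilon)=7$. Hence $E_Y\cong E_Y\otimes\epsilon$.

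Taking an eigenvector we get a nonzero map $\varphi:E\to E\otimes(\epsilon+k\eta)$ on $S$. If $\det\varphi=0$, then $\varphi$ kills three of the $s_i$ by Lemma \ref{bundle}(2), which is impossible. So $\det\varphi\in H^0(2k\eta)$ is nonzero, $k=0$, and $\varphi$ is an isomorphism.

\smallskip
\emph{Step 3: the contradiction.} Since $\tr\varphi\in H^0(\epsilon)=0$, we may assume that $\varphi$ has eigenvalues $\pm1$ on $W$. Thus $E_W=L_1\oplus L_2$, and the involution of $W$ over $Y$ exchanges the summands. From $L_1+L_2=K_W$ and $L_1L_2=14$ we get $L_1^2=7$ and $K_WL_1=21$. Write $s_i=(u_i,v_i)$ and take $t_i=\varphi(s_i)=(u_i,-v_i)$. The $u_i$ generate $L_1$ and the $v_i$ generate $L_2$. They are nonzero because $s_i\wedge t_i\neq0$, and the $u_i$ are linearly independent because their $C_7$-weights differ. Since $s_i\wedge t_i\sim z_{2i}\sim s_0\wedge t_{2i}$, we have
\begin{equation}\label{bilinear}
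u_iv_i=\kappa_i(u_0v_{2i}+u_{2i}v_0),\qquad\kappa_i\in\C^*,\quad i=1,2,4.
\end{equation}
As $L_1^2=7$ is prime, the $u_i$ map $W$ birationally onto a septic in $\PP^3$. The preimage $C$ of a general plane $\Pi$ is smooth of genus $15$, so it is embedded as a plane septic. Then $(2L_1+L_2)|_C=K_C=4L_1|_C$, and the $v_i|_C$ are restrictions of quadratic forms $q_i$ on $\Pi$. With $q_i$ in place of $v_i$, the equations \eqref{bilinear} are cubics vanishing on $C$, so they hold identically on $\Pi$. The determinant of the coefficients of $q_1,q_2,q_4$ is $f=u_1u_2u_4-\kappa_1\kappa_2\kappa_4u_0^3$, which is irreducible on $\Pi$ by Bertini's theorem. Cramer's rule gives $fq_i=f_iq_0$ for some cubics $f_i$. It follows that all $q_i$ are constant multiples of $q_0$. But they generate $L_2|_C$, which has positive degree.
\end{proof}

\begin{lemma}\label{odd}
The case $\delta=\epsilon$ does not occur.
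\end{lemma}

\begin{proof}
Now $s_i\wedge s_j\sim z_{i+j}$, $t_a\wedge t_b\sim z_{a+b}$ and $s_i\wedge t_a\sim y_{i+a}$. By Lemma \ref{bundle}, $-I_1$ is the complement of $I_0$, and we may assume $|I_0|\ge4$. If $|I_0|\ge6$, then every residue is a sum of four distinct elements of $I_0$. The corresponding Pl\"ucker relations are seven independent quadrics through $\Sigma_z$, which is impossible. So $|I_1|\geq2$.

Suppose $i+j=k+l$ for distinct $i,j,k,l\in I_0$, and take $a\neq b$ in $I_1$. By \eqref{minor} and Lemma \ref{even}, $\Delta(ij|ab)\sim\Delta(kl|ab)$ as polynomials. By \eqref{widths} we get $|i-j|=|k-l|$, so $\{i,j\}=\{k,l\}$, which is absurd. Therefore $|I_0|=4$ and the six pairs in $I_0$ have distinct sums. In particular $I_0$ is not an arithmetic progression, and hence neither is $I_1$.

Two of the three sums of pairs in $I_1$ are among those six sums. So we can write $I_1=\{a,b,c\}$ with $a+b=i+j$ and $a+c=k+l$ for some pairs $\{i,j\}$, $\{k,l\}$ in $I_0$. As before, $\Delta(ij|ac)\sim\Delta(kl|ab)$. Since $|a-b|\ne|a-c|$, \eqref{widths} gives $\{i,j\}=\{a,b\}$ and $\{k,l\}=\{a,c\}$. Thus $I_1\subset I_0$.

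Rescale $t_a,t_b,t_c$ so that $t_m\wedge t_n=s_m\wedge s_n$ for all $m,n\in I_1$. Then there is a rational map $\varphi:E\dashrightarrow E\otimes\epsilon$ of determinant one with $\varphi(s_m)=t_m$ for $m\in I_1$. For each pair $m\neq n$ its trace is a constant multiple of $y_{m+n}/z_{m+n}$, so the trace is zero by Lemma \ref{two}(1). Hence $\varphi^2=-1$ and $\varphi(t_m)=-s_m$. As $I_1$ is not a progression, the products $s_m\wedge t_n$ with $m,n\in I_1$ give all six $y$'s. By Proposition \ref{systems}(3) the sections $s_m,t_m$ with $m\in I_1$ generate $E$, so $\varphi$ is regular. But then $I_0\subset I_1$, a contradiction.
\end{proof}

Proposition \ref{three} follows from Lemmas \ref{two}(1), \ref{bundle}, \ref{even} and \ref{odd}.

\section{Finding the Grassmannian: the key step}\label{sec.5}

Let $V$ be as in Section \ref{sec.2}. We regard $y=(y_i)$ as a covector on $V$ whose entries are canonical forms on $W$. Identities in the exterior algebra with such coefficients may be checked at a general point of $W$. A \emph{$k$-cycle of weight} $w\in\F_7$ is a $k$-vector $\Gamma$ with
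$$
\Gamma_{i_1\dots i_k}\in\C\, z_{w-i_1-\dots-i_k}\qquad\text{and}\qquad y\contr\Gamma=0 .
$$
Our first goal is a nonzero $3$-cycle.

\begin{lemma}\label{euler}
For each $w$ there is a nonzero $2$-cycle of weight $w$ or a nonzero $3$-cycle of weight $-w$.
\end{lemma}

\begin{proof}
Let $\mV=\bigoplus_{i\ne0}\of_S(-i\eta)$. The map $y:\mV\to\of_S(K)$ is surjective by Proposition \ref{systems}(3). Its kernel $\mK$ has rank five and determinant $-K$, and the $k$-cycles of weight $w$ are the sections of $(\W^k\mK)(K+\epsilon+w\eta)$. We have $\chi(nK)=1,4,10$ for $n=1,2,3$, so the exact sequence
$$
0\to\W^2\mK\to\W^2\mV\to\mV(K)\to\of_S(2K)\to0
$$
gives $\chi\big((\W^2\mK)(K+\epsilon+w\eta)\big)=15-6\cdot4+10=1$. Hence $H^0$ or $H^2$ of this bundle is nonzero. Since $\W^2\mK^\vee\cong(\W^3\mK)(K)$, the group $H^2$ is dual to $H^0\big((\W^3\mK)(K+\epsilon-w\eta)\big)$.
\end{proof}

We will show that nonzero $2$-cycles cannot exist in all seven weights. The tool is their product. Fix a generator $\Omega$ of $\W^6V$ and put $\Omega_y=y\contr\Omega$. On $Y$ there is an exact sequence
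$$
0\to\of_Y\to\W^5V\otimes\of_Y(K_Y)\to(\W^4\mK_Y)(2K_Y)\to0,
$$
and $H^1(\of_Y)=0$. Let $\Gamma,\Gamma'$ be $2$-cycles of weights $w,w'$. Since $2\epsilon=0$, their product is a section of the last bundle. It therefore lifts to the middle one, which means that
\begin{equation}\label{lift}
\Gamma\wedge\Gamma'=\mu\contr\Omega_y\quad\text{for a covector $\mu$ with }\mu_j\in\C\,y_{j+w+w'}.
\end{equation}
If $w+w'=0$ we may add a constant multiple of $y$ to $\mu$.

Let $\lambda$ and $\lambda'$ be the covectors given by \eqref{lift} for $\Gamma\wedge\Gamma$ and $\Gamma'\wedge\Gamma'$, and suppose $\Gamma\wedge\Gamma\ne0$. Contracting with $\lambda$ gives $(\lambda\contr\Gamma)\wedge\Gamma=0$, and so $\lambda\contr\Gamma=0$, since $\Gamma$ is not decomposable. Applying this to $\Gamma+t\Gamma'$ for general $t\in\C$ and comparing coefficients, we get
\begin{equation}\label{polar}
\lambda\contr\Gamma=0,\qquad\lambda\contr\Gamma'+2\mu\contr\Gamma=0,\qquad\lambda'\contr\Gamma+2\mu\contr\Gamma'=0.
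\end{equation}

Now let $\Gamma$ be any nonzero $2$-cycle, of weight $w$, viewed as a skew matrix. Each row gives a relation $\sum_j\Gamma_{ij}y_j=0$, so a nonzero row has at least four nonzero entries by Proposition \ref{three}. There are thus two possibilities.
\begin{itemize}
\item No row is zero. We call $\Gamma$ \emph{long}.
\item Exactly one row $m$ is zero, and $\Gamma_{ij}\ne0$ for all distinct $i,j\ne m$. We call $\Gamma$ \emph{short}, of \emph{type} $(c,w)$, where $c=m+w$.
\end{itemize}
In both cases $\Gamma_{ij}\Gamma_{kl}\ne0$ for some distinct $i,j,k,l$. The three terms of the corresponding Pfaffian are multiples of distinct monomials. So $\Gamma\wedge\Gamma\ne0$ by Proposition \ref{three}, and $\lambda\notin\C y$.

\begin{lemma}\label{single}
\begin{enumerate}
\item If $\Gamma$ is short, then $\lambda$ can be chosen so that its only nonzero entry is $\lambda_m\sim y_{m+2w}$. In particular $m+2w\neq0$, and $c\ne\pm w$.
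\item If $\Gamma$ is long, then there is a short cycle of weight $5w$. It has type $(0,5w)$ if $w\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $e_m$ does not occur in $\Gamma\wedge\Gamma$, we have $y_i\lambda_j=y_j\lambda_i$ for distinct $i,j\ne m$. If $w\ne0$, the two sides are multiples of different monomials, so both vanish. If $w=0$, subtract a multiple of $y$ from $\lambda$.

(2) Write $\lambda_j=\ell_jy_{j+2w}$, and let $J=\{j:\lambda_j\neq0\}$. If $w\ne0$ then $-2w\notin J$, and if $w=0$ we modify $\lambda$ so that some index is not in $J$. So $1\le|J|\le5$. By \eqref{polar}, $\sum_{j\in J}\Gamma_{ij}\lambda_j=0$ for all $i$, and each such sum has either no nonzero term or at least four. As no column is zero, $|J|\ge4$. For $i\in J$, row $i$ has at most one zero entry off the diagonal, so it has a nonzero entry in a column of $J$, and hence four such entries. Therefore $|J|=5$, and
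$$
\sum_{i,j\in J}\ell_i\ell_j\Gamma_{ij}\,e_{i+2w}\wedge e_{j+2w}
$$
is a nonzero $2$-cycle of weight $5w$. It is short, and if $w\ne0$ its zero row is $2w$.
\end{proof}

\begin{lemma}\label{pair}
If $\Gamma,\Gamma'$ are short of types $(c,w)$, $(c',w')$, then
$$
c=c',\qquad\text{or}\qquad c-w=c'-w',\qquad\text{or}\qquad(c',w')=\pm(w,-c).
$$
\end{lemma}

\begin{proof}
We may assume that the zero rows $m=c-w$ and $m'=c'-w'$ differ. Put $J=\F_7^*\setminus\{m,m'\}$ and $d=w+w'$. By \eqref{polar} and Lemma \ref{single}(1), for all $i$ we have
$$
(A_i)\quad\Gamma'_{im}\lambda_m+2\sum_j\Gamma_{ij}\mu_j=0,\qquad\qquad(B_i)\quad\Gamma_{im'}\lambda'_{m'}+2\sum_j\Gamma'_{ij}\mu_j=0.
$$
Equation $(A_{m'})$ reads $\sum_{j\in J}\Gamma_{m'j}\mu_j=0$. So the four $\mu_j$ with $j\in J$ are all zero or all nonzero. If $d=0$ we modify $\mu$ so that one of them, and hence each, is zero.

Suppose they are all zero. For $i\in J$, equation $(A_i)$ becomes $\Gamma'_{im}\lambda_m+2\Gamma_{im'}\mu_{m'}=0$, and its first term is nonzero. The two terms must be multiples of the same monomial. So $m+2w=m'+d$, that is, $c=c'$.

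Suppose they are all nonzero. Then $d\ne0$, and $-d\notin J$ because $y_0=0$. Exchanging $\Gamma$ and $\Gamma'$ if necessary, we may assume $m=-d$, so that $\mu_m=0$. For $i\in J$, equation $(B_i)$ has exactly four nonzero terms. They involve $y_{m'+2w'}$ and the $y_{j+d}$ with $j\in J\setminus\{i\}$. If $m'+2w'=j+d$ for some $j\in J$, then choosing $i\ne j$ gives a relation with two or three terms, which is impossible. So $m'+2w'$ lies in $\F_7^*\setminus(J+d)=\{d,m'+d\}$. The value $m'+d$ would give $w=w'$ and $m+2w=0$, contrary to Lemma \ref{single}(1). Hence $m'+2w'=d$. Together with $m=-d$, this says that $c'=w$ and $w'=-c$.
\end{proof}

\begin{proposition}\label{theta}
There is a nonzero $3$-cycle $\Theta$. It has weight zero, all twenty of its coordinates are nonzero, and it is unique up to a constant.
\end{proposition}

\begin{proof}
Suppose there is none. By Lemma \ref{euler} there are nonzero $2$-cycles of all weights. Let $\mP\subset\F_7^2$ be the set of types of short cycles. By Lemma \ref{single}, its elements satisfy $c\ne\pm w$, it contains some $(c,0)$, and
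\begin{equation}\label{each}
\text{for each $w\ne0$ it contains some $(c,w)$ or it contains $(0,5w)$.}
\end{equation}
These conditions and those of Lemma \ref{pair} are invariant under scaling, so we may assume $(1,0)\in\mP$. By Lemma \ref{pair}, each element of $\mP$ has $c=1$, or has $c-w=1$, or equals $(0,\pm1)$. In particular the only possible elements with $c=0$ are $(0,\pm1)$.

Apply \eqref{each} to $w=-1$. Since $(0,2)$ and $(1,-1)$ are not allowed, we get $(0,-1)\in\mP$. By Lemma \ref{pair}, every element with $cw\ne0$ now has $c-w=1$. Next apply \eqref{each} to $w=3$. Since $(0,3)$ and $(4,3)$ are not allowed, we get $(0,1)\in\mP$. Every element with $cw\ne0$ now also has $c-w=-1$, so there is no such element. Then \eqref{each} fails for $w=2$. This contradiction proves existence.

Let $\Theta\neq0$ be a $3$-cycle of weight $c$. In each relation $\sum_k\Theta_{ijk}y_k=0$ the four terms are all zero or all nonzero. Any two triples are joined by a chain in which consecutive triples share two indices, so all $\Theta_{ijk}$ are nonzero. For each $m\in\F_7^*$ the contraction $e_m^\vee\contr\Theta$ is then a short cycle of weight $c-m$ with zero row $m$. By Lemma \ref{single}(1) we have $2c-m\ne0$ for all such $m$, so $c=0$. Finally, two independent $3$-cycles would have a nonzero combination with a vanishing coordinate.
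\end{proof}

\begin{proposition}\label{decomp}
There are a nondegenerate bivector $\omega'\in\W^2V$ of weight zero and $t\in\C^*$ such that $\Theta\wedge\omega'=0$ and the trivector $\Xi=\Theta+t\,(y\contr\omega')\wedge\omega'$ is decomposable at every point of $W$.
\end{proposition}

\begin{proof}
We work at a general point. There $\Theta$ is a trivector in the five-dimensional space $\ker y$, so $\Theta=v\wedge\beta$ with $v\in\ker y$ and $\beta\in\W^2\ker y$. For every covector $\xi$ one has
$$
(\xi\contr\Theta)^2=\xi(v)^2\beta^2-2\xi(v)\,v\wedge(\xi\contr\beta)\wedge\beta=\xi(v)\ \xi\contr(v\wedge\beta^2).
$$
On the other hand, Lemma \ref{single}(1) gives $(e_m^\vee\contr\Theta)^2=\kappa_my_{-m}\ e_m^\vee\contr\Omega_y$ with constants $\kappa_m\ne0$. So $v\wedge\beta^2\ne0$, and we may rescale $v$ and $\beta$ to have $v\wedge\beta^2=\Omega_y$. Comparing the two formulas, we find
$$
v=\sum_m\kappa_my_{-m}e_m .
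$$
The equation $y(v)=0$ is a relation among $y_1y_6,y_2y_5,y_3y_4$. By Proposition \ref{three} it is trivial, so $\kappa_{-m}=-\kappa_m$. Hence $v=y\contr\omega'$ with $\omega'=\sum_{m=1,2,4}\kappa_me_{-m}\wedge e_m$.

Next, $y\contr(\omega'\wedge\Theta)=v\wedge\Theta=0$. So $\omega'\wedge\Theta$ is a $5$-cycle of weight zero, that is, a section of $(\W^5\mK)(K+\epsilon)=\of_S(\epsilon)$. It therefore vanishes. Also $v\wedge\omega'^2=\frac13\,y\contr\omega'^3=\rho\,\Omega_y$ for a constant $\rho\ne0$. Choose $t$ with $t^2\rho=-1$. Then
$$
v\wedge(\beta+t\omega')^2=\Omega_y+2t\,\Theta\wedge\omega'+t^2\rho\,\Omega_y=0 .
$$
So $\beta+t\omega'$ is decomposable modulo $v$, and $\Xi=v\wedge(\beta+t\omega')$ is decomposable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (1). Apply to $\Xi$ a diagonal automorphism of $V$ that takes $\omega'$ to $\omega$. We obtain a decomposable trivector
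$$
\sum_{j\in\F_7}z_{-j}\,\theta'_j+\sum_{j\in\F_7^*}\kappa'_j\,y_{-j}\,e_j\wedge\omega,
$$
where $\kappa_j'\in\C^*$ and $\theta'_j\in U$ has weight $j$. By Proposition \ref{theta}, $\theta'_j\sim a_j+p_jb_j$ for some $p_j\in\C^*$. So this trivector identifies the canonical map of $W$ with a $C_{14}$-equivariant morphism $W\to W_p\subset\PP(\Lambda_p)$. It induces a finite morphism $f$ on the canonical model $\overline W$. The ratios of the $y_i$ generate $\C(Y)$ by Proposition \ref{systems}(1), and $z_0/y_1\notin\C(Y)$. So $f$ is birational onto its image, which thus has degree $42$.

By Lemma \ref{dim}, $W_p$ is a Cohen--Macaulay surface of degree $42$. It is therefore integral and equal to the image of $f$. The sheaves $\of_{W_p}\subset f_*\of_{\overline W}$ both have Hilbert polynomial $21n^2-21n+14$, so $f$ is an isomorphism. Since $\overline W$ is an \'etale $C_{14}$ cover of the canonical model of $S$, we get (3). The other implications were proved in Section \ref{sec.2}.
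\end{proof}

\begin{rmk}
The minimal resolution of a $C_3$ quotient of a fake projective plane is a minimal surface of general type with $p_g=0$ and $K^2=3$, see \cite{Ke}. So every such quotient with fundamental group $C_{14}$ is one of the $S_p$. This was the working hypothesis of the computer search in \cite[Section 3]{BF}.
\end{rmk}

\section{The moduli space}\label{sec.6}

Let $\TT$ be the three-dimensional torus of maps $e_j\mapsto\tau_je_j$ with $\tau_j\tau_{-j}=1$. Let $k\in\F_7^*$ act by $e_j\mapsto e_{kj}$. Both groups preserve $\omega$ up to sign and permute the surfaces $W_p$.

\begin{lemma}\label{iso}
For $p,p'\in\mB$, every isomorphism $S_p\to S_{p'}$ is induced by an element of $\TT\rtimes\F_7^*$.
\end{lemma}

\begin{proof}
It lifts to an isomorphism $\psi:W_p\to W_{p'}$ of universal covers, which is linear because the embeddings are canonical. After composing with an element of $\F_7^*$, we may assume that $\psi$ commutes with $C_{14}$. Exactly one character of $C_{14}$ is missing from $\Lambda_p$ and from $\Lambda_{p'}$, so $\psi$ takes each eigenline to the one with the same character.

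Write $\psi(\Theta+v\wedge\omega)=\Theta'+v'\wedge\omega$, with $v=y\contr\omega$ and $v'=y'\contr\omega$. Then $y'=y\circ D$ for a diagonal automorphism $D$ of $V$. By \eqref{orbit}, both $\Theta$ and $D\Theta'$ are $3$-cycles on the minimal resolution of $W_p$, so $D\Theta'\sim\Theta$ by Proposition \ref{theta}. By \eqref{orbit} again, $Dv'=y\contr D\omega$ is everywhere proportional to $v=y\contr\omega$. Hence $D\omega\sim\omega$, and after scaling $D\in\TT$. Now $D\psi$ has the form $\Theta+v\wedge\omega\mapsto\kappa\Theta+\kappa'v\wedge\omega$ with constant $\kappa,\kappa'$. Decomposability forces $\kappa'=\pm\kappa$, by \eqref{model}. So $D\psi$ is the identity or $\iota$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{moduli}]
Condition (1) of Theorem \ref{main} is topological, so $\mM$ is a union of connected components of the moduli space. It is the image of $\mB$, so it is irreducible.

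To see that it is normal we repeat the computation of \cite[Section 2]{BF}, which is also valid for singular $W_p$. By Bott's theorem, the only nonzero groups $H^q(T_{\Gr}(-k))$ with $0\le k\le8$ occur for $(k,q)=(0,0),(6,8),(8,9)$, and the second is one-dimensional. The Koszul complex gives $H^2(T_{\Gr}|_{W_p})\cong\C^7$. For $p\in\mB$ the conormal sequence gives an exact sequence
$$
0\to\Ext^2(\Omega^1_{W_p},\of_{W_p})\to H^2(T_{\Gr}|_{W_p})\to H^2(\of_{W_p}(1))^{\oplus7}\cong\C^7\to0.
$$
So the first group vanishes, and so does its invariant part, which contains the obstructions to deforming $S_p$. Thus $\mM$ is locally a finite quotient of a smooth germ.

The torus $\TT$ multiplies $p_j$, for $j\ne0$, by $\chi_j=\tau_j^2\tau_{2j}\tau_{4j}^{-1}=\chi_{-j}^{-1}$, and it multiplies $p_0$ by $(\chi_1\chi_2\chi_4)^{-1}$. The matrix of exponents of $(\chi_1,\chi_2,\chi_4)$ in $(\tau_1,\tau_2,\tau_4)$ has determinant $14$. So every stabilizer in $\TT$ is $\{\pm1\}\times C_7$, which acts trivially on $S_p$. Moreover, every orbit has exactly one point with $p_1=p_2=p_4=1$. The orbit space is $(\C^*)^4$, with coordinates
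$$
r_j=p_jp_{-j}\quad(j=1,2,4),\qquad s=p_0p_1p_2p_4 .
$$
The element $2\in\F_7^*$ fixes $p_0$ and permutes the other $p_j$ by doubling the indices. The element $-1$ inverts $p_0$ and exchanges $p_j$ with $p_{-j}$. This is the action of $C_6$ in the statement. Let $\mB_0\subset(\C^*)^4$ be the image of $\mB$. By Lemma \ref{iso} the automorphism groups are as claimed, and the morphism $\mB_0/C_6\to\mM$ is bijective. It is an isomorphism by Zariski's main theorem.

Finally, the function field of $\mM$ is generated over $\C(r_1,r_2,r_4)^{C_3}$ by $s+r_1r_2r_4/s$. The action of $C_3$ is diagonalizable, so its field of invariants is rational, and hence so is $\mM$.
\end{proof}

\begin{corollary}
A smooth complete intersection $W'$ of eight hyperplanes in $\Gr(2,7)$ admits no free action of $C_{14}$.
\end{corollary}

\begin{proof}
We have $K_{W'}=\of(1)$, $K_{W'}^2=42$, $p_g=13$ and $q=0$. A free action would give $W'\cong W_p$ for some $p$, by Theorem \ref{main}. We compare the groups $H^1(T(-K))$ of the two surfaces. The vanishing quoted above and the Koszul complex give $H^1(T_{\Gr}(-1)|_{W_p})=0$, so $h^1(T_{W_p}(-1))\le7$ by the normal sequence. On $\Gr(2,7)$, Bott's theorem gives $H^q(T(-k))=0$ for $k\ge1$ and $q\le8$. So $H^0(T_{\Gr(2,7)}(-1)|_{W'})=0$, and $h^1(T_{W'}(-1))\ge8$.
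\end{proof}

\section{Further directions}\label{sec.7}

The following questions are not answered here.

\begin{itemize}
\item Is $14$ the largest possible order of an element of $H_1(S,\Z)$ when $p_g=0$ and $K^2=3$? Theorem \ref{main} excludes only its proper multiples.

\item Is there a similar classification for the group $C_{13}$, where \cite{BBF} gives an explicit two-parameter family? Our argument uses the intermediate cover $Y$, which has no analogue there.

\item What is the complement of $\mB_0$ in $(\C^*)^4$, and what is the closure of $\mM$ in the moduli space of stable surfaces?
\end{itemize}

\end{document}
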